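# A short proof of the Camliyurt–Kukavica vanishing-order bound by Galilean invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camliyurt and Kukavica proved that a periodic solution of $\partial_tu-\Delta u=w\cdot\nabla u+vu$ vanishes to order at most $C(1+\|v\|_\infty^{2/3}+\|w\|_\infty^2)$. We show that this follows from Poon's classical frequency inequality and the Galilean symmetry of the heat operator. The proof is self-contained, gives an explicit constant, and also yields the whole-space version of the theorem.

## 1. Introduction

Let $\Omega=[-\pi,\pi]^n$ and $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. The order of vanishing of $u$ at $(x_0,t_0)$ is
$$
\operatorname{ord}_{(x_0,t_0)}u=\sup\Big\{d:\ \|u\|_{L^2(Q_r(x_0,t_0))}=O\big(r^{d+(n+2)/2}\big)\text{ as }r\to0\Big\}.
$$
We allow real $d$, so our upper bounds also apply to the integer-valued order used in [CK, KL]. As usual, $u\in W^{2,1}_\infty$ means that $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are bounded. For constants $V,W\ge0$ we consider the inequality
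$$
|\partial_tu-\Delta u|\le V|u|+W|\nabla u|\quad\text{a.e.}\tag{1}
$$

**Theorem 1.** *Let $u\in W^{2,1}_\infty(\mathbb R^n\times(t_0-\tau,t_0))$ be $2\pi$-periodic in each space variable and satisfy (1). Suppose that its Dirichlet quotient is defined and satisfies*
$$
\frac{\|\nabla u(\cdot,t)\|^2_{L^2(\Omega)}}{\|u(\cdot,t)\|^2_{L^2(\Omega)}}\le q_0\qquad\text{for }t_0-\tau\le t<t_0 .
$$
*Then, for every $x_0$,*
$$
\operatorname{ord}_{(x_0,t_0)}u\le 56\,n\,\max\big\{\tau^{-1},\ q_0^{1/2},\ V^{2/3},\ W^2\big\}.
$$

This contains the main theorem of Camliyurt and Kukavica [CK, Theorem 2.1]. There $u$ solves $\partial_tu-\Delta u=w\cdot\nabla u+vu$ with $|v|\le M_0$, $|w_j|\le M_1$ and $M_0,M_1\ge1$. Its Dirichlet quotient is at most $q_0$ on $[T_0,T_0+T]$, and $t_0\in[T_0+T/2,T_0+T]$. Taking $V=M_0$, $W=\sqrt n\,M_1$ and $\tau=T/2$ gives their conclusion:
$$
\operatorname{ord}_{(x_0,t_0)}u\le C\big(M_1^2+M_0^{2/3}\big),\qquad C=56\,n\max\{2/T,\ q_0^{1/2},\ n\}.
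$$

### Previous work

The proof in [CK] uses the Gaussian frequency function of Kurata [K] and Poon [P]. It has four stages.

1. By averaging, find a Gaussian centre at which the frequency at time $t_0-\varepsilon$ is small.
2. Move that centre to $x_0$ by a shear of space-time. This creates a drift of size $1/\varepsilon$, which is handled by a time-dependent operator, a modified frequency and a nonlinear differential inequality.
3. Use the spectrum of the Hermite operator to show that the modified frequency converges to a half-integer.
4. Identify the limit with half the order of vanishing, using the caloric polynomial approximation theorem of Alessandrini and Vessella [AV].

The idea of choosing and moving the centre is traced in [CK] to earlier work of Kukavica. Kukavica and Le [KL] extended the theorem to unbounded coefficients, keeping stages 1–3.

There are two other routes to estimates of this kind.

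- **Carleman estimates.** Zhu [Z] obtained the same exponents on compact manifolds, for the order of vanishing on cylinders of fixed height. Space-like results with variable coefficients are proved in [ABG, BG].
- **Time averages of the frequency.** One can average the frequency in time and estimate the resulting ratio of weighted norms using energy inequalities. See [EFV], the related work [PW], and the recent account in [WZ, Proposition 3.2].

Wang and Zhang [WZ, Lemma 4.1] also compare frequencies at different centres. For centres a distance $|z|$ apart and a time gap $\varepsilon$, their comparison loses a factor $e^{|z|^2/\varepsilon}$, which is too much for Theorem 1.

### What is new

The contribution is the proof. Its new step is Lemma 3, where the shear of [CK] is completed to the classical Galilean symmetry
$$
u(x,t)\longmapsto e^{b\cdot x+|b|^2t}\,u(x+2bt,t)
$$
of the heat operator. No drift is created, so the ordinary frequency inequality applies unchanged. For the heat equation, moving the centre then costs a factor $2$ and an *additive* term $|z|^2/\varepsilon$. This replaces stage 2. Stages 3 and 4 are replaced by a Gaussian tail bound, since only an upper bound on the order is needed.

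Thus the proof uses no modified frequency, spectral theory or polynomial approximation. It also needs none of the Carleman estimates, cutoffs, energy estimates or time averages of the other routes. To my knowledge the theorem has not been proved this way before.

The other two ingredients are known, and both are proved in full below. Lemma 2 is Poon's argument, written as a Dirichlet-quotient computation in the manner of Agmon and Nirenberg [AN]; compare [EFV, WZ]. The choice of the centre by averaging is stage 1 of [CK].

## 2. The proof

Translate so that $(x_0,t_0)=(0,0)$, and write $Q_r$ and $\operatorname{ord}u$ for the cylinder and the order at that point.

Fix $\varepsilon>0$. Call a function $u$ on $\mathbb R^n\times[-\varepsilon,0]$ *admissible* if it is continuous, $u(\cdot,-\varepsilon)\not\equiv0$, and its weak derivatives satisfy
$$
|u|+|\nabla u|+|\nabla^2u|+|\partial_tu|\le Ce^{C|x|}
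$$
for some $C$. By continuity in $t$, the bounds on the spatial derivatives hold on every time slice. For such $u$ put
$$
g(x)=e^{-|x|^2/(4\varepsilon)},\qquad
p_u(z)=\frac{\int_{\mathbb R^n}|\nabla u(x,-\varepsilon)|^2\,g(x-z)\,dx}{\int_{\mathbb R^n}|u(x,-\varepsilon)|^2\,g(x-z)\,dx}.
$$
The positive constants $c,C$ in the proofs may depend on $u$ and on all fixed parameters. They do not enter the final bounds.

**Lemma 2 (Poon's inequality).** *If $u$ is admissible and satisfies (1), then*
$$
\operatorname{ord}u\le K:=e^{\varepsilon W^2}\big(2\varepsilon\,p_u(0)+\varepsilon^2V^2\big).
$$

*Proof.* Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^n,e^{-|y|^2/4}dy)$, and let $A=-\Delta+\frac12y\cdot\nabla$. Integration by parts gives $\langle A\phi,\psi\rangle=\langle\nabla\phi,\nabla\psi\rangle$. For $0<s\le\varepsilon$ set
$$
U(y,s)=u(\sqrt s\,y,-s),\qquad H(s)=\|U\|^2,\qquad N(s)=\frac{\|\nabla U\|^2}{H}=\frac{\langle AU,U\rangle}{H}.
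$$
We work on the largest interval $(s_0,\varepsilon]$, $s_0\ge0$, on which $H>0$. Note that $N(\varepsilon)=\varepsilon p_u(0)$. The chain rule and (1) give
$$
s\,\partial_sU=AU+F,\qquad \|F\|\le\big(sV+W\sqrt{sN}\big)\|U\|,\tag{2}
$$
where $F(y,s)=-s\,(\partial_tu-\Delta u)(\sqrt s\,y,-s)$.

*The frequency is bounded.* The function $Z=AU-NU$ is orthogonal to $U$. Differentiating the quotient $N$ (see the note after the proof) therefore gives
$$
sHN'=2\langle Z,s\,\partial_sU\rangle=2\|Z\|^2+2\langle Z,F\rangle\ge-\tfrac12\|F\|^2\ge-\big(s^2V^2+sW^2N\big)H .
$$
Hence $e^{sW^2}(2N+s^2V^2)$ is nondecreasing. Its value at $s=\varepsilon$ is $K$, so $2N\le K$.

*The weighted norm is bounded below.* By (2),
$$
\frac{sH'}{H}=2N+\frac{2\langle F,U\rangle}{H}\le K+C\sqrt s .
$$
Dividing by $s$ and integrating from $s$ to $\varepsilon$ gives $H(s)\ge cs^K$. By continuity of $H$, this forces $s_0=0$. In the original variables,
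$$
\int_{\mathbb R^n}|u(x,-s)|^2e^{-|x|^2/(4s)}\,dx\ge c\,s^{K+n/2},\qquad 0<s\le\varepsilon.\tag{3}
$$

*The Gaussian tail is negligible.* Fix $\theta>1$, and let $r$ be small and $0<s<r^{2\theta}$. For $|x|\ge r$ we have $e^{-|x|^2/(4s)}\le e^{-r^2/(8s)}e^{-|x|^2/(8\varepsilon)}$. So this region contributes to (3) at most
$$
Ce^{-r^2/(8s)}\le C\exp\big(-\tfrac18s^{-(1-1/\theta)}\big)\le\tfrac c2\,s^{K+n/2}.
$$
Thus $\int_{B_r}|u(x,-s)|^2dx\ge\frac c2s^{K+n/2}$. Integrating over $0<s<r^{2\theta}$ gives
$$
\|u\|_{L^2(Q_r)}^2\ge c'\,r^{\theta(2K+n+2)}
$$
with $c'>0$, for all small $r$. Hence $2\operatorname{ord}u+n+2\le\theta(2K+n+2)$. Let $\theta\downarrow1$. ∎

*Note on the differentiation.* No extra smoothness is needed. By admissibility, locally in $s\in(0,\varepsilon]$, the map $s\mapsto U(s)$ is Lipschitz into the weighted $L^2$ space and $\|AU(s)\|$ is bounded. So $U$ is differentiable for a.e. $s$, and $AU$ is weakly continuous. The identity
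$$
\|\nabla U(s)\|^2-\|\nabla U(\sigma)\|^2=\langle AU(s)+AU(\sigma),\,U(s)-U(\sigma)\rangle
$$
then shows that $\|\nabla U\|^2$ is locally Lipschitz, with derivative $2\langle AU,\partial_sU\rangle$ a.e. Likewise $H$ is locally Lipschitz, with $H'=2\langle U,\partial_sU\rangle$ a.e.

**Lemma 3 (moving the centre).** *If $u$ is admissible and satisfies (1), then for every $z\in\mathbb R^n$,*
$$
\operatorname{ord}u\le e^{\varepsilon W^2}\Big[\,4\varepsilon\,p_u(z)+\frac{|z|^2}{\varepsilon}+\Big(\varepsilon V+\frac{|z|W}{2}\Big)^2\Big].\tag{4}
$$

*Proof.* Let $b=z/(2\varepsilon)$ and $E(x,t)=e^{b\cdot x+|b|^2t}$. The function
$$
\tilde u(x,t)=E(x,t)\,u(x+2bt,t)
$$
is admissible. With $u$ and its derivatives evaluated at $(x+2bt,t)$, we have
$$
\nabla\tilde u=E\,(\nabla u+bu),\qquad \partial_t\tilde u-\Delta\tilde u=E\,(\partial_tu-\Delta u).
$$
So $\tilde u$ satisfies (1) with the same $W$ and with $V+|b|W$ in place of $V$.

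The map $(x,t)\mapsto(x+2bt,t)$ preserves volume and sends $Q_r$ into $Q_{2r}$ for small $r$. Thus $\|\tilde u\|_{L^2(Q_r)}\le C\|u\|_{L^2(Q_{2r})}$, and $\operatorname{ord}u\le\operatorname{ord}\tilde u$.

Finally, $\tilde u(x+z,-\varepsilon)$ is a constant multiple of $e^{b\cdot x}u(x,-\varepsilon)$, and $e^{2b\cdot x}g(x+z)=g(x-z)$. Therefore, with $u$ evaluated at $(x,-\varepsilon)$,
$$
p_{\tilde u}(0)=\frac{\int|\nabla u+bu|^2\,g(x-z)\,dx}{\int|u|^2\,g(x-z)\,dx}\le2p_u(z)+2|b|^2 .
$$
Lemma 2 applied to $\tilde u$ now gives (4). ∎

**Proof of Theorem 1.** Let $\lambda=\max\{\tau^{-1},q_0^{1/2},V^{2/3},W^2\}$ and $\varepsilon=1/\lambda\le\tau$. Then $u$ is admissible. The function $h=(|\nabla u|^2-q_0|u|^2)(\cdot,-\varepsilon)$ is periodic, so Fubini's theorem gives
$$
\int_\Omega\int_{\mathbb R^n}h(x+z)\,g(x)\,dx\,dz=\Big(\int_{\mathbb R^n}g\Big)\Big(\int_\Omega h\Big)\le0 .
$$
The inner integral is therefore nonpositive for some $z\in\Omega$. For this $z$ we have $p_u(z)\le q_0\le\lambda^2$. Since $V\le\lambda^{3/2}$ and $W\le\lambda^{1/2}$, inequality (4) gives
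$$
\operatorname{ord}u\le e\,\big[\,4+|z|^2+(1+|z|/2)^2\,\big]\lambda .\tag{5}
$$
As $|z|\le\pi\sqrt n$, the right side is at most $e\,(5+\pi+\tfrac54\pi^2)\,n\lambda<56\,n\lambda$. ∎

## 3. The whole space, and remarks

Periodicity was used only to choose $z$. A different choice gives the whole-space result [CK, Theorem 6.1]. Put $\kappa=(4\pi)^{-n/2}\int_{B_1}e^{-|y|^2/4}dy$.

**Theorem 4.** *Let $u\in W^{2,1}_\infty(\mathbb R^n\times(-\tau,0))$ satisfy (1). Suppose that at each time $t\in[-\tau,0)$,*
$$
0<\int_{\mathbb R^n}|u|^2\le M\int_{B_1}|u|^2,\qquad \int_{\mathbb R^n}|\nabla u|^2\le q_0\int_{\mathbb R^n}|u|^2 .
$$
*Then*
$$
\operatorname{ord}_{(0,0)}u\le33\max\big\{1,\ \tau^{-1},\ (Mq_0/\kappa)^{1/2},\ V^{2/3},\ W^2\big\}.
$$

*Proof.* Let $\lambda$ be this maximum and $\varepsilon=1/\lambda\le\min\{1,\tau\}$. For $x\in B_1$,
$$
\int_{B_2}g(x-z)\,dz\ge\int_{B_1}g\ge\kappa\int_{\mathbb R^n}g .
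$$
Hence, at time $-\varepsilon$,
$$
\int_{B_2}\int_{\mathbb R^n}|\nabla u|^2g(x-z)\,dx\,dz
\le Mq_0\Big(\int_{\mathbb R^n}g\Big)\int_{B_1}|u|^2
\le\frac{Mq_0}{\kappa}\int_{B_2}\int_{\mathbb R^n}|u|^2g(x-z)\,dx\,dz .
$$
So $p_u(z)\le Mq_0/\kappa\le\lambda^2$ for some $z\in B_2$. As before, (4) gives (5), and so $\operatorname{ord}u\le12e\lambda<33\lambda$. ∎

**Remarks.**

1. Both exponents can be read off from (4). The exponential factor requires $1/\varepsilon\gtrsim W^2$, and balancing $1/\varepsilon$ against $\varepsilon^2V^2$ gives $V^{2/3}$.

2. For a general period $L$, the proof gives (5) with $|z|\le L\sqrt n/2$. It also applies to complex- or vector-valued $u$, on taking real parts of inner products.

3. The power $q_0^{1/2}$ in Theorem 1 is optimal. Let $u$ be the solution of the heat equation that is a trigonometric polynomial in $x_1$ with $u(x,0)=\sin^kx_1$. Its Dirichlet quotient is at most $k^2$ at all times. Moreover $\partial_t^l\partial_1^ju(0,0)=\partial_1^{j+2l}u(0,0)=0$ whenever $j+2l<k$, so $\operatorname{ord}u\ge k$.
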